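\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GA}{\mathcal{G}_{\mathcal{A}}}
\newcommand{\wmod}{X_{\mathcal{A}}[n]}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Bl}{\operatorname{Bl}}

\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Weighted compactifications and collapsing diagonals]{Weighted compactifications of configuration spaces and collapsing diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Routis's theorem that the weighted Fulton--MacPherson compactification is a nonsingular iterated blowup with normal crossings boundary. The theory of wonderful compactifications is replaced by one local argument, based on Nakayama's lemma and the retraction of $X^n$ onto a diagonal. The same induction yields the Chow ring.
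\end{abstract}

\maketitle

\section{Introduction}

The space of $n$ distinct labeled points on a nonsingular variety $X$ has a normal crossings compactification $X[n]$, due to Fulton and MacPherson \cite{FM}, which is an analogue of the moduli space of stable pointed curves. Hassett \cite{Hassett} placed the latter in a family of compactifications where points carry weights and light groups of points may collide. Routis \cite{Routis} introduced the corresponding spaces $\wmod$. His main theorem says that they are nonsingular iterated blowups of $X^n$ with normal crossings boundary. A second theorem presents their Chow rings.

Routis deduces the first result from Li's theory of wonderful compactifications \cite{Li}. There one follows all the diagonals, and all their intersections, through every blowup. A case analysis of clean and transversal intersections shows that arrangements, building sets and nests persist \cite[Lemma 2.6, Proposition 2.8, Lemma 2.9, \S5.2]{Li}. A further argument identifies the iterated blowup with the closure that defines the space \cite[Proposition 2.13]{Li}. For linear subspaces, the earlier proof of De Concini and Procesi \cite{DP} uses an atlas indexed by nested sets and adapted bases.

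For the Chow ring, the shortest proof we know is that of Petersen \cite{Petersen}, who also found that a lemma used in \cite{FM} and \cite{Routis} is incorrect as stated. He adds one diagonal at a time and observes that each center is again a weighted compactification. This induction has a precedent in \cite{DP}, and Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG} have extended it to general building sets. Both \cite{Petersen} and \cite{GGG} take nonsingularity, transversality and the blowup description from Li.

In this work we show that the same induction proves these geometric facts as well. The ingredient we add is Proposition \ref{key}, which computes the total transform of the next diagonal by lifting the retraction of $X^n$ onto it. The next center is then nonsingular and transversal to the boundary \emph{by the induction hypothesis}, applied to the center itself. The remaining diagonals never have to be followed, and neither building sets nor an atlas are needed.

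\tableofcontents

\subsection{Precise statement of results}

Fix a nonsingular variety $X$ of dimension $m\geq1$ over an algebraically closed field of any characteristic. Let $N=\{1,\dots,n\}$ and let $\mathcal{A}=(a_1,\dots,a_n)$ be rational weights with $0<a_i\leq1$. For $T\subset N$ with $|T|\geq2$, let $\Delta_T\subset X^n$ be the diagonal on which the coordinates labeled by $T$ agree. Put
\[
\GA:=\Big\{T\subset N \;\Big|\; \sum_{i\in T}a_i>1\Big\}.
\]

\textbf{Definition} (\cite{Routis}): $\wmod$ is the closure of $X^n\setminus\bigcup_{T\in\GA}\Delta_T$ in the product $X^n\times\prod_{T\in\GA}\Bl_{\Delta_T}X^n$. The complement of this open set is the \emph{boundary}.

\medskip
Two sets \emph{overlap} if they meet and neither contains the other. A collection of sets is \emph{nested} if no two of its members overlap.

\medskip
\textbf{Main Theorem} (\cite[Theorem 2]{Routis}; Section \ref{boundary}, Theorem \ref{geom}):
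\begin{enumerate}
\item $\wmod$ is nonsingular, and its boundary is a union of distinct irreducible divisors $D_T$, one for each $T\in\GA$.
\item The $D_T$ meet transversally. A collection of them has a common point if and only if its index sets are nested.
\item $\wmod$ is obtained from $X^n$ by blowing up the dominant transforms of the $\Delta_T$, $T\in\GA$, in any order in which each $T$ precedes its proper subsets.
\end{enumerate}
Note: The \emph{dominant transform} of a subvariety means its inverse image if it lies in the center, and its strict transform otherwise.

\medskip
To describe the Chow ring, let $J_T$ be the kernel of $A^\bullet(X^n)\to A^\bullet(\Delta_T)$ and let $p_a:X^n\to X$ be the projections. Fix an arbitrary enumeration $i_1,\dots,i_{|T|}$ of each subset $T$, and set
\[
c_{a,b}(t):=[\Delta_{\{a,b\}}]+\sum_{i=1}^{m}p_a^*c_{m-i}(T_X)\,(-t)^i,
\qquad
c_T(t):=\prod_{j=1}^{|T|-1}c_{i_j,i_{j+1}}(t).
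\]
Take a variable $D^T$ for each $T\in\GA$, and write $E^T:=\sum_{U\supseteq T}D^U$.

\medskip
\textbf{Main Theorem 2} (\cite[Theorem 8]{Routis}, \cite{Petersen}; Section \ref{chowsec}, Theorem \ref{chow}): Let $\G=\GA$. The substitution $D^T\mapsto[D_T]$ identifies $A^\bullet(\wmod)$ with the quotient of $A^\bullet(X^n)[D^T:T\in\G]$ by the ideal generated by
\begin{itemize}
\item[(R1)] $D^C\cdot D^T$, for overlapping $C,T\in\G$;
\item[(R2)] $J_T\cdot D^T$, for $T\in\G$;
\item[(R3)] $D^C\cdot c_T(E^{C\cup T})$, for $C\in\G$ and any $T\subset N$ with $|T|\geq2$ and $|C\cap T|=1$;
\item[(R4)] $c_T(E^T)$, for $T\in\G$.
\end{itemize}

\medskip
As in \cite{Petersen}, the cellular decomposition of $X$ assumed in \cite{Routis} is not needed. Petersen carries two auxiliary statements through his induction, giving the restriction kernel and a Chern polynomial of every coincidence locus. We need neither of them.

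\medskip
\textbf{Conventions}: Varieties are integral and separated, and inverse images are scheme theoretic. Divisors \emph{meet transversally} if, at each point, local equations of those passing through it form part of a regular system of parameters. We write $I_T$ for the ideal sheaf of $\Delta_T$, so that
\begin{equation}\label{sum}
I_{T\cup T'}=I_T+I_{T'}\qquad\text{whenever } T\cap T'\neq\emptyset .
\end{equation}

\section{The weighted compactification}

\subsection{Blowups and closures of graphs}

Let $I_1,\dots,I_l$ be nonzero ideal sheaves on a variety $M$. Write $\Bl(M;I_1,\dots,I_l)$ for the closure of the complement of their zero loci in $M\times\prod_j\Bl_{I_j}M$. Recall that the blowup of an ideal generated by a tuple of functions $f$ is the closure of the graph of the rational map $[f]$ to projective space. So, over an open set where each $I_j$ is generated by a tuple $f_j$, the variety $\Bl(M;I_1,\dots,I_l)$ is the closure of the graph of $([f_1],\dots,[f_l])$. This closure can be computed over any dense open set, which gives the following standard facts.
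\begin{itemize}
\item[(B1)] $\Bl(M;I_1,\dots,I_l)$ is the blowup of $\Bl(M;I_1,\dots,I_{l-1})$ along the inverse image ideal of $I_l$. Hence, by symmetry, every $I_j$ becomes invertible, and repeating an ideal has no effect.
\item[(B2)] Multiplying an ideal by an invertible ideal does not change its blowup.
\item[(B3)] If no $I_j$ vanishes identically on a subvariety $W\subset M$, then the strict transform of $W$ is $\Bl(W;I_1\OO_W,\dots,I_l\OO_W)$.
\end{itemize}

Following \cite{Petersen}, we retain only one property of the weights.

\begin{mydef}
An \textbf{upper family} on a finite set $N$ is a collection $\G$ of subsets of $N$, each with at least two elements, that is closed under taking supersets. We set
\[
X_\G:=\Bl\big(X^N;(I_T)_{T\in\G}\big)
\]
and denote the projection to $X^N$ by $\pi$.
\end{mydef}

Thus $\GA$ is an upper family and $X_{\GA}=\wmod$. By (B1), $E_T:=\pi^{-1}(\Delta_T)$ is an effective Cartier divisor for every $T\in\G$. We \emph{define} Cartier divisors $D_T$ as the unique solution of the triangular system
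\begin{equation}\label{tri}
E_T=\sum_{U\supseteq T}D_U\qquad(T\in\G).
\end{equation}
They are not yet known to be effective. (In \cite[Theorem 3]{FM} and \cite[Proposition 1]{Routis}, this formula is a consequence of the construction.)

\subsection{Collapsing a diagonal}\label{collapse}

Let $S$ be a minimal member of an upper family $\G^+$ on $N$. Then $\G:=\G^+\setminus\{S\}$ is an upper family. It contains every proper superset of $S$ and no subset of $S$. Put
\[
Y:=X_\G,\qquad Y^+:=X_{\G^+},\qquad Z:=\text{the strict transform of $\Delta_S$ in $Y$}.
\]

Choose $s\in S$ and let $\bar N:=(N\setminus S)\cup\{s\}$. Consider the map $N\to\bar N$ that collapses $S$ to $s$. Write $\bar T$ for the image of $T\subset N$ and $\hat V$ for the preimage of $V\subset\bar N$. Then
\[
\bar\G:=\{\bar T\mid T\in\G\}
\]
is an upper family on $\bar N$. The map $V\mapsto\hat V$ is a bijection from $\bar\G$ to the set of members of $\G$ that do not overlap $S$. This bijection and its inverse preserve inclusion and disjointness. Bars will also mark the divisors on $X_{\bar\G}$.

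\begin{lem}\label{restrict}
We have $Z=X_{\bar\G}$. For $T\in\G$, the Cartier divisor $D_T|_Z$ is zero if $T$ overlaps $S$, and equals $\bar D_{\bar T}$ otherwise.
\end{lem}

\textbf{Proof}: Under the identification $\Delta_S=X^{\bar N}$, the ideal $I_T$ restricts to $I_{\bar T}$. Hence $Z=X_{\bar\G}$ by (B3) and (B1), and
\[
E_T|_Z=\bar E_{\bar T}=\sum_{V\supseteq\bar T}\bar D_V=\sum_{V:\,\hat V\supseteq T}\bar D_V .
\]
So the asserted values solve the restriction of \eqref{tri} to $Z$, whose solution is unique.\qed

\medskip
The next proposition is the heart of the proof.

\begin{prop}\label{key}
The ideal sheaf $L:=\bigcap_{T\supsetneq S}I_T\OO_Y$ is invertible, and
\[
I_S\OO_Y=L\cdot I_Z ,
\]
where $I_Z$ is the ideal sheaf of $Z$. (If $S=N$, then $L=\OO_Y$.)
\end{prop}

\textbf{Proof}: Fix $y\in Y$, and put $R:=\OO_{Y,y}$ and $\fa_T:=I_TR$. For $T,T'\supsetneq S$, the ideal $\fa_T+\fa_{T'}=\fa_{T\cup T'}$ is principal. As $R$ is local, it equals one of the two summands. So these ideals form a chain, and $\fb:=L_y$ is the smallest of them (or $R$, if there are none). Thus $\fb$ is invertible and contains $\fa_S$, and we can write
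\[
\fa_S=\fb K
\]
for an ideal $K\subset R$. We must show that $K=I_{Z,y}$. The variety $Z$ lies over $\Delta_S$ but over no $\Delta_T$ with $T\in\G$. So $I_{Z,y}$ is either $R$ or a prime containing $\fa_S$ but not $\fb$. In both cases $K\subset I_{Z,y}$.

For the opposite inclusion we may assume $K\neq R$, so that $x:=\pi(y)$ lies in $\Delta_S$. Let $q:X^N\to X^N$ be the retraction onto $\Delta_S$ that replaces each coordinate labeled by $S$ with the $s$-th one. Then $q(x)=x$, and $q^*f\equiv f$ modulo $I_S$ for every function $f$ near $x$. We will lift $q$ to a map $\operatorname{Spec}R\to Z$ that is the identity modulo $K$.

For each $T\in\G$, choose a tuple $f_T=(f_{T,0},\dots,f_{T,r_T})$ of functions pulled back from $X^T$ that generate $I_T$ on a common neighborhood $\Omega$ of $x$.

\medskip
\textit{Claim}: $q^*f_{T,i}\equiv f_{T,i}$ modulo $K\fa_T$.

\textit{Proof of Claim}: If $T\cap S=\emptyset$, the two functions are equal. Otherwise we use \eqref{sum}. Since $S\cup T\supsetneq S$, we have $\fa_S=\fb K\subset K\fa_{S\cup T}$, so
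\[
\fa_{S\cup T}=\fa_T+\fa_S\subset\fa_T+K\fa_{S\cup T}.
\]
Nakayama's lemma gives $\fa_{S\cup T}=\fa_T$. Hence $q^*f_{T,i}-f_{T,i}\in\fa_S\subset K\fa_T$, as claimed.

\medskip
Let $g_T$ generate $\fa_T$. Over $\Omega$, the variety $Y$ is the closure of the graph of $([f_T])_T$ in $\Omega\times\prod_T\PP^{r_T}$. Consider the two maps from $\operatorname{Spec}R$ to this product given by
\[
\iota=\big(\pi,\,([f_T/g_T])_T\big),\qquad
\rho=\big(q\circ\pi,\,([q^*f_T/g_T])_T\big).
\]
The first is the natural inclusion. By the claim, the entries of $q^*f_T/g_T$ lie in $R$ and are congruent modulo $K$ to those of $f_T/g_T$. In particular one of them is a unit, so $\rho$ is a morphism. Since also $\fa_S\subset K$, the maps $\rho$ and $\iota$ agree on $\operatorname{Spec}R/K$.

Now $\rho$ sends the generic point to the point of the graph above the generic point of $\Delta_S$, which lies in $Z$. As $R$ is a domain, $\rho$ factors through $Z$. Therefore so does the restriction of $\iota$ to $\operatorname{Spec}R/K$. This says that $I_{Z,y}\subset K$.\qed

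\subsection{Nonsingularity and the boundary}\label{boundary}

The Main Theorem is the case $\G=\GA$ of the following.

\begin{thm}\label{geom}
Let $\G$ be an upper family on a finite set $N$.
\begin{enumerate}
\item $X_\G$ is nonsingular. The $D_T$ are distinct nonsingular irreducible divisors, with union $\pi^{-1}(\bigcup_{T\in\G}\Delta_T)$ as a set.
\item The $D_T$ meet transversally. For $\mathcal{N}\subset\G$, the intersection $\bigcap_{T\in\mathcal N}D_T$ is nonempty if and only if $\mathcal N$ is nested.
\item Order $\G$ so that each set precedes its proper subsets. Then $X_\G$ is the iterated blowup of $X^N$ along the dominant transforms of the $\Delta_T$ in this order. The centers are nonsingular, and $D_T$ is the final dominant transform of $\Delta_T$.
\end{enumerate}
\end{thm}

\textbf{Proof}: We use induction on the size of the family, for all $N$ at once. The empty family gives $X^N$. Let $\G^+$ be a nonempty upper family, ordered as in (3). Its last member $S$ is minimal, so we may use the notation of Section \ref{collapse}. Since $|\bar\G|\leq|\G|<|\G^+|$, the theorem holds for both $Y$ and $Z=X_{\bar\G}$.

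\smallskip
\textit{The blowup.} By (B1), Proposition \ref{key} and (B2),
\[
Y^+=\Bl_{I_S\OO_Y}Y=\Bl_ZY .
\]
As $Y$ and $Z$ are nonsingular, so is $Y^+$. Let $\sigma:Y^+\to Y$ be the projection and let $F:=\sigma^{-1}(Z)$, a projective bundle over $Z$. The $D_T$ are distinct prime divisors on $Y$, so \eqref{tri} gives $L=\OO_Y(-\sum_{T\supsetneq S}D_T)$. Marking divisors on $Y^+$ with a plus sign, we obtain $E_S^+=F+\sum_{T\supsetneq S}\sigma^*D_T$. Also $E_T^+=\sigma^*E_T$ for $T\in\G$. Solving \eqref{tri} yields
\begin{equation}\label{new}
D_S^+=F,\qquad D_T^+=\sigma^*D_T\quad(T\in\G).
\end{equation}

\textit{Transversality.} Away from $F$ the map $\sigma$ is an isomorphism. Let $z\in Z$, and let $t_1,\dots,t_l$ be local equations of the $D_T$ passing through $z$. By Lemma \ref{restrict}, they restrict to equations of distinct boundary divisors of $Z$, and these meet transversally by induction. So $Y$ has a regular system of parameters at $z$ that contains $t_1,\dots,t_l$ and, in addition, generators $z_1,\dots,z_d$ of $I_Z$. On the chart $z_j=z_1w_j$ ($j\geq2$) of the blowup, the divisors \eqref{new} are cut out by the coordinates $z_1,t_1,\dots,t_l$. The other charts are the same. So these divisors are nonsingular and meet transversally.

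They are also nonempty and connected, because $\sigma$ is proper and surjective with connected fibers. Hence they are irreducible and distinct. Their union is given by \eqref{tri}.

\smallskip
\textit{Intersections.} For $\mathcal N\subset\G$, we have
\[
\bigcap_{T\in\mathcal N}D_T^+=\sigma^{-1}\Big(\bigcap_{T\in\mathcal N}D_T\Big),
\qquad
D_S^+\cap\bigcap_{T\in\mathcal N}D_T^+=\sigma^{-1}\Big(Z\cap\bigcap_{T\in\mathcal N}D_T\Big).
\]
The first is nonempty exactly when $\mathcal N$ is nested. By Lemma \ref{restrict} and the theorem for $Z$, the second is nonempty exactly when no $T\in\mathcal N$ overlaps $S$ and the sets $\bar T$ are nested. This means that $\mathcal N\cup\{S\}$ is nested. We have proved (1) and (2).

\smallskip
\textit{Dominant transforms.} The centers leading to $Y$ lie over the $\Delta_T$, $T\in\G$, none of which contains $\Delta_S$. So the dominant transform of $\Delta_S$ is $Z$ in $Y$, and $F$ in $Y^+$. For $T\in\G$, the divisor $D_T$ differs from $Z$ and so is not contained in it. Its inverse image $D_T^+$ is irreducible, hence is its strict transform. This proves (3).\qed

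\section{The Chow ring of the weighted compactification}\label{chowsec}

We use two textbook formulas from intersection theory.

\begin{lem}[Excess formula, {\cite[Theorems 6.3 and 6.4, \S8.1]{Fulton}}]\label{excess}
Let $f:W\to M$ be a morphism of nonsingular varieties. Let $\Delta\subset M$ be a nonsingular subvariety of codimension $d$ with normal bundle $\nu$. If $E=f^{-1}(\Delta)$ is an effective Cartier divisor, then $f^*[\Delta]$ is the pushforward to $W$ of $c_{d-1}\big(f^*\nu/\OO_E(E)\big)\cap[E]$.
\end{lem}

\begin{lem}[{\cite[Proposition 6.7(e), Theorem 3.3(b)]{Fulton}}]\label{additive}
Let $\sigma:Y^+\to Y$ be the blowup of a nonsingular variety along a nonsingular subvariety $Z$ of codimension $d\geq1$. Let $j:F\to Y^+$ be the exceptional divisor, $\tau:F\to Z$ its projection, and $\zeta=j^*[F]$. Then the map
\begin{align*}
\beta:A^\bullet(Y)\oplus A^\bullet(Z)^{\oplus(d-1)}&\longrightarrow A^\bullet(Y^+),\\
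(a,b_1,\dots,b_{d-1})&\longmapsto\sigma^*a+\sum_{i=1}^{d-1}j_*(\zeta^{i-1}\tau^*b_i)
\end{align*}
is an isomorphism of groups.
\end{lem}

For an upper family $\G$ on $N$, let $P(\G)$ be the quotient of $A^\bullet(X^N)[D^T:T\in\G]$ by (R1)--(R4). We first check these relations directly on $X_\G$.

\begin{prop}\label{relations}
The substitution $D^T\mapsto[D_T]$ defines a homomorphism of $A^\bullet(X^N)$-algebras $\varphi_\G:P(\G)\to A^\bullet(X_\G)$.
\end{prop}

\textbf{Proof}: (R1) follows from Theorem \ref{geom}(2), and (R2) holds because $D_T$ maps into $\Delta_T$. The other relations come from the following.

\medskip
\textit{Claim}: Let $T\subset N$ with $|T|\geq2$. If $\pi^{-1}(\Delta_T)$ is a Cartier divisor $E$ on an open set $W\subset X_\G$, then $c_T(E)=0$ in $A^\bullet(W)$.

\textit{Proof of Claim}: Write $c_T(t)=\sum_{i=0}^d\gamma_i(-t)^{d-i}$, where $d=m(|T|-1)$. The diagonal $\Delta_T$ is the transversal intersection of the $\Delta_{\{i_j,i_{j+1}\}}$, each of which has a pullback of $T_X$ as normal bundle. So $\gamma_d=[\Delta_T]$. By the Whitney and self-intersection formulas, $\gamma_i$ restricts to the $i$-th Chern class of the normal bundle of $\Delta_T$. Lemma \ref{excess} now reads $\gamma_d=E\sum_{i<d}\gamma_i(-E)^{d-1-i}$ on $W$, which is the claim.

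\medskip
Taking $T\in\G$ and $W=X_\G$ gives (R4). For (R3), put $U:=C\cup T\supsetneq C$. By \eqref{tri} we have $E_C\geq E_U+D_C$. So at any point of $D_C$, with local ring $(R,\mathfrak m)$,
\[
I_UR=I_TR+I_CR\subset I_TR+\mathfrak m\,I_UR .
\]
By Nakayama's lemma, $\pi^{-1}(\Delta_T)=E_U$ on a neighborhood of $D_C$. By the claim, $c_T(E_U)$ restricts to zero on $D_C$. Hence $D_C\cdot c_T(E_U)=0$.\qed

\medskip
Main Theorem 2 is the case $\G=\GA$ of our last result. The final step of its proof is the usual derivation of Keel's blowup formula \cite[Appendix]{Keel} from Lemma \ref{additive}, applied here directly to the rings $P(\G)$.

\begin{thm}\label{chow}
For every upper family $\G$, the map $\varphi_\G$ is an isomorphism.
\end{thm}

\textbf{Proof}: We use the induction and the notation of Theorem \ref{geom}. Subsets of $\bar N$ keep the enumerations they have as subsets of $N$. The relations for $\G$ are among those for $\G^+$, so there is a ring homomorphism $\alpha:P(\G)\to P(\G^+)$. Put
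\[
e:=D^S,\qquad Q:=P(\G^+)/\operatorname{Ann}(e).
\]
In $Q$, the ideal $J_S$ vanishes, and so does $D^T$ whenever $T$ overlaps $S$. Let $p:X^N\to X^{\bar N}$ be the projection, and define
\[
\lambda:A^\bullet(X^{\bar N})[D^V:V\in\bar\G]\to Q
\]
by $p^*$ on coefficients and by $D^V\mapsto D^{\hat V}$. Then $\lambda(E^{\bar U})=E^U$ in $Q$ for all $U\in\G$. Every class $a\in A^\bullet(X^N)$ is congruent to $p^*(a|_{\Delta_S})$ modulo $J_S$, so the image of $\lambda$ contains the image of $P(\G)$ in $Q$.

The map $\lambda$ kills the relations for $\bar\G$:
\begin{itemize}
\item[(R1)] Preimages of overlapping sets overlap.
\item[(R2)] Since $p$ maps $\Delta_{\hat T}$ into $\Delta_T$, we have $p^*J_T\subset J_{\hat T}$.
\item[(R3)] The element $D^Cc_T(E^{C\cup T})$ goes to $D^{\hat C}c_T(E^{\hat C\cup T})$. This is again of type (R3), as $\hat C\cap T=C\cap T$.
\item[(R4)] The element $c_T(E^T)$ goes to $c_T(E^{\hat T})$. If $s\notin T$, this is again of type (R4). If $s\in T$, then $S\cap T=\{s\}$ and $\hat T=S\cup T$, so it annihilates $e$ by (R3).
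\end{itemize}
Thus $\lambda$ descends to $P(\bar\G)$. With $d:=m(|S|-1)=\operatorname{codim}Z$, we get a well defined additive map
\begin{align*}
\psi:P(\G)\oplus P(\bar\G)^{\oplus(d-1)}&\longrightarrow P(\G^+),\\
(a,b_1,\dots,b_{d-1})&\longmapsto\alpha(a)+\sum_{i=1}^{d-1}\lambda(b_i)\,e^i .
\end{align*}
Up to sign, relation (R4) for $S$ is a monic equation of degree $d$ for $e$ over $P(\G)$. So $1,e,\dots,e^{d-1}$ span $P(\G^+)$ over $P(\G)$, and $\psi$ is surjective.

By Lemma \ref{restrict}, \eqref{new} and the projection formula, $\varphi_{\G^+}$ sends $\lambda(b)e^i$ to $j_*(\zeta^{i-1}\tau^*\varphi_{\bar\G}(b))$ for $i\geq1$. Therefore
\[
\varphi_{\G^+}\circ\psi=\beta\circ\big(\varphi_\G\oplus\varphi_{\bar\G}^{\oplus(d-1)}\big).
\]
The right side is bijective by induction and Lemma \ref{additive}. Since $\psi$ is surjective, $\varphi_{\G^+}$ is bijective.\qed

\end{document}
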